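\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dbar}{\,\bar{d}}
\newcommand{\ue}{u^{(\eps)}}
\newcommand{\hue}{\widehat{u}^{(\eps)}}
\newcommand{\be}{b^{(\eps)}}
\newcommand{\Je}{J^{(\eps)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Fractional cross-diffusion by an explicit scheme]{A short existence
proof for a fractional \\ cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of J\"ungel and Zamponi on global weak
solutions to a fractional cross-diffusion population system in the whole space,
under the original hypotheses. The solution is the limit of an explicit
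recursion with one parameter, which averages a transport step and a convolution.
The entropy inequality comes from a change of variables and convexity. A single
high-frequency bound for the flux yields the moment estimate, the compactness
in time, and the limit in the nonlinear term.
\end{abstract}

\keywords{Fractional cross-diffusion, weak solutions, entropy inequality,
explicit scheme, Fourier transform.}

\subjclass[2020]{35K55, 35Q92, 35R11.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

We construct global weak solutions to the Cauchy problem
\begin{align}
  & \pa_t u_i + \sigma_i(-\Delta)^\alpha u_i - \diver\bigg(\sum_{j=1}^n a_{ij}
  u_i\na(-\Delta)^{(\beta-1)/2}u_j\bigg) = 0\quad\mbox{in }\R^d,\ t>0,
  \label{1.eq} \\
  & u_i(0)=u_i^0\quad\mbox{in }\R^d,\ i=1,\ldots,n, \label{1.ic}
\end{align}
for the densities $u_1,\ldots,u_n$ of $n$ populations that interact over long
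distances. Here $0<\alpha,\beta<1$, and $(-\Delta)^\alpha$ and
$\na(-\Delta)^{(\beta-1)/2}$ are the Fourier multipliers with symbols
$|\xi|^{2\alpha}$ and $\ii\xi|\xi|^{\beta-1}$.

Daus, Ptashnyk, and Raithel \cite{DPR22} obtained \eqref{1.eq} from a particle
system with L\'evy noise and solved it for small data when $2\alpha>\beta+1$.
J\"ungel and Zamponi \cite{JuZa22} removed both restrictions and admitted
$\sigma_i=0$. They observed that if $(\pi_ia_{ij})$ is symmetric and positive
definite for some weights $\pi_i>0$, then
$$
  H[u] = \sum_{i=1}^n\pi_i\int_{\R^d}u_i\log u_i\,dx
$$
is an entropy whose production controls $(\beta+1)/2$ derivatives of $u$.
To turn this into a proof, they regularize the Riesz kernel, add a viscosity
and a quadratic absorption term, and mollify that term. The resulting problem
is solved locally by a fixed-point argument and continued in time. Three
successive limits follow, each based on a lemma of Aubin--Lions type.

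The later work \cite{DNZ24} on bounded domains uses the same strategy with four
levels of approximation. For one species and $\sigma_1=0$, equation
\eqref{1.eq} is the porous-medium equation with fractional pressure of
\cite{CaVa11}, which was solved by minimizing movements in \cite{LMS18}.
The recent theory in \cite{JNS26} concerns the torus, with a full Laplacian and
less singular kernels. Closest to our argument are the nonlocal-to-local limits
without viscosity, initiated by Lions and Mas-Gallic \cite{LiMa01} and extended
to systems in \cite{BuEs23,DHPP24}. We borrow from these papers the idea that
it suffices to control a mollification of the density. In \cite{DHPP24}, it is
carried out for the local system, with $L^2$ data of finite second moment,
by strong compactness and a commutator estimate.

Our proof has two ingredients. The first one is the recursion
\begin{equation}\label{1.scheme}
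  u_i^{k+1} = \frac12(\id+2\tau b_i^k)_\# u_i^k
  + \frac12 P_{2\sigma_i\tau}*u_i^k,
\end{equation}
where $\#$ denotes the push-forward, $P_r$ is the fractional heat kernel,
$b_i^k$ is the velocity generated by $u^k$ with its symbol damped by
$e^{-\eps|\xi|}$, and the time step $\tau$ is a power of $\eps$. The recursion
starts from $u^0$ itself and preserves sign and mass by construction. No
auxiliary equation has to be solved, and $\log u_i$ is never used as a test
function.

The second ingredient is a bound for the Fourier transform of the flux, which is
a convolution integral. The frequencies below $R$ are controlled by the mass,
and those above $R$ by $1/R$ times the entropy production (Lemma
\ref{lem.flux}). Because the damping is exponential, the commutator estimate
reduces to the triangle inequality. Consequently, pointwise convergence of the
Fourier transforms is enough to identify the nonlinear term, and we need no
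strong compactness. The same bound, used near $\xi=0$, gives the moment estimate.

Several of the tools are known. Explicit push-forward schemes are studied in
\cite{PiRo13,XuLi25}, and splittings that involve the fractional heat kernel in
\cite{BoAg15,DuLu19}. The formula for the entropy of a push-forward is standard
in optimal transport \cite{JKO98,McC97}. In place of the Stroock--Varopoulos
inequality, we use the fact that the entropy of $f^2$ dominates the variance of
$f\ge0$; see \cite{LaOl00}. Expressing moments through characteristic functions
is classical \cite{BaEs65}, and extracting a limit mode by mode is familiar from
Hopf's work on the Navier--Stokes equations \cite{Hop51}. What we need of these
tools is proved below, and no result of \cite{JuZa22} is used.

We work under the assumptions of \cite{JuZa22}:
\begin{enumerate}
\item[(H1)] Parameters: $d\ge2$, $\alpha,\beta\in(0,1)$, and
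$\sigma_i,a_{ij}\ge0$.
\item[(H2)] Interaction matrix: The spectrum of $A=(a_{ij})$ lies in
$\{\operatorname{Re}z>0\}$, and $\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j$ and some
$\pi_1,\ldots,\pi_n>0$.
\item[(H3)] Initial densities: $u_i^0\ge0$, and the functions
$(1+|x|^2)^{m/2}u_i^0$ and $u_i^0\log u_i^0$ are integrable, where
$0<m<\min\{1,2\alpha\}$.
\end{enumerate}
With $\Pi=\operatorname{diag}(\pi_i)$, the symmetric matrix
$\Pi^{-1/2}(\Pi A)\Pi^{-1/2}$ is similar to $A$. Hence $\Pi A=(\pi_ia_{ij})$ is
positive definite. We call its smallest eigenvalue $\lambda>0$.

\begin{definition}\label{def.weak}
A {\em weak solution} to \eqref{1.eq}--\eqref{1.ic} is a function
$u=(u_1,\ldots,u_n)$ on $\R^d\times[0,\infty)$ such that, for some $q>1$ and all
$T>0$,
\begin{align*}
  & u_i\in L^2(0,T;H^{(\beta+1)/2}(\R^d))\cap
  L^\infty(0,T;L^1(\R^d;(1+|x|^2)^{m/2}dx)), \\
  & \sqrt{u_i}\in L^2(0,T;H^\alpha(\R^d))\quad\mbox{whenever }\sigma_i>0,
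\end{align*}
and \eqref{1.eq} and \eqref{1.ic} are identities in $L^q(0,T;W^{-1,q}(\R^d))$
and $W^{-1,q}(\R^d)$, respectively.
\end{definition}

\begin{theorem}[Global existence]\label{thm.ex}
Under (H1)--(H3), problem \eqref{1.eq}--\eqref{1.ic} has a weak solution $u$ such
that, for every $t>0$, we have $u_i(t)\ge0$,
$\int_{\R^d}u_i(t)dx=\int_{\R^d}u_i^0dx$ for $i=1,\ldots,n$, and
\begin{align}\label{1.ei}
  H[u(t)] &+ 2\sum_{i=1}^n\pi_i\sigma_i\int_0^t\int_{\R^d}
  |(-\Delta)^{\alpha/2}\sqrt{u_i}|^2dxds \\
  &+ \lambda\sum_{i=1}^n\int_0^t\int_{\R^d}
  |\na(-\Delta)^{(\beta-1)/4}u_i|^2dxds \le H[u^0]. \nonumber
\end{align}
\end{theorem}

This is \cite[Theorem 1]{JuZa22}. The self-diffusion term carries an unspecified
constant $C>0$ there, and \eqref{1.ei} shows that $C=2\min_i\pi_i$ is admissible.
Two of the assumptions can be relaxed. The sign of $a_{ij}$ plays no role in the
proof. The condition $d\ge2$ only enters the choice of the exponent $\theta$ in
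Section \ref{sec.weak}, and for $d=1$ any $\theta\in(0,1)$ will do.

Section \ref{sec.est} contains the flux bound and the entropy estimates for the
two halves of \eqref{1.scheme}. They are applied to the recursion in Section
\ref{sec.approx}, and the limit is taken in Section \ref{sec.limit}. Two
elementary lemmas are proved in the Appendix.

\subsection*{Notation}

Integrals without a domain extend over $\R^d$, $\|\cdot\|_p$ is the $L^p(\R^d)$
norm, and $L^1_+$ is the cone of nonnegative integrable functions. Matrices carry
the operator norm. Constants $C$ depend only on the data in (H1)--(H3) and on
the arguments displayed. Terms with a factor $\sigma_i=0$ are omitted. We set
$\widehat v(\xi)=\int e^{-\ii x\cdot\xi}v(x)dx$ and $\dbar\xi=(2\pi)^{-d}d\xi$.
For $r>0$, there is an even probability density $P_r$ with
$\widehat P_r(\xi)=e^{-r|\xi|^{2\alpha}}$ \cite[Section 14]{Sat99}, and we put
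$P_0*v=v$. For $v\in L^1_+$, let
$$
  h[v]=\int v\log v\,dx,\quad M[v]=\int|x|^mv\,dx,\quad
  E_r[v]=\int\frac{1-e^{-r|\xi|^{2\alpha}}}{r}
  \big|\widehat{\sqrt v}\big|^2\dbar\xi.
$$
As $r\searrow0$, the number $E_r[v]$ increases to
$E_0[v]:=\|(-\Delta)^{\alpha/2}\sqrt v\|_2^2\in[0,\infty]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A priori estimates}\label{sec.est}

The estimates of this section concern functions of $x$ alone. Let
$$
  X=\big\{u\in(L^1_+)^n:\|u_i\|_1=\|u_i^0\|_1\mbox{ for }i=1,\ldots,n\big\},
$$
and note that $|\widehat u|\le C$ for all $u\in X$. For $u\in X$ and
$0\le\eps\le1$, we define the velocity $\be_i[u]$ and the entropy production
$D_\eps[u]$ by
\begin{align*}
  & \widehat{\be_i[u]}(\eta) = -\ii\eta|\eta|^{\beta-1}e^{-\eps|\eta|}
  \sum_{j=1}^na_{ij}\widehat u_j(\eta), \\
  & D_\eps[u]=\int\omega_\eps(\eta)|\widehat u(\eta)|^2\dbar\eta,
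  \quad\mbox{where }\omega_\eps(\eta)=|\eta|^{\beta+1}e^{-\eps|\eta|}.
\end{align*}
Thus $D_0[u]=\sum_i\|\na(-\Delta)^{(\beta-1)/4}u_i\|_2^2$, and \eqref{1.eq} reads
$$
  \pa_tu_i+\sigma_i(-\Delta)^\alpha u_i+\diver(u_ib_i^{(0)}[u])=0.
$$
If $\eps>0$, then $D_\eps[u]$ is finite, and $\be_i[u]$ is a smooth real vector
field with symmetric Jacobian matrix, satisfying
\begin{equation}\label{2.b}
  \|\be_i[u]\|_\infty+\|\na\be_i[u]\|_\infty
  \le C\int(|\eta|^\beta+|\eta|^{\beta+1})e^{-\eps|\eta|}d\eta\le C\eps^{-d-2}.
\end{equation}
If $\eps=0$, separating $|\eta|\le1$ from $|\eta|>1$ gives
\begin{equation}\label{2.H}
  \|u_i\|_{H^{(\beta+1)/2}(\R^d)}^2+\|b_i^{(0)}[u]\|_2^2\le C(1+D_0[u]).
\end{equation}
In both cases, provided that $D_\eps[u]<\infty$, the flux $u_i\be_i[u]$ is
integrable and has the Fourier transform
$$
  \Je_i[u](\xi)=\int\widehat u_i(\xi-\eta)\,\widehat{\be_i[u]}(\eta)\dbar\eta.
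$$
We write $\Je_{i,R}[u](\xi)$ for the same integral restricted to
$\{|\eta|\le R\}$.

\begin{lemma}[Flux estimate]\label{lem.flux}
Let $u\in X$, $0\le\eps\le1$, and $D_\eps[u]<\infty$. Then, for $R>2|\xi|$,
$$
  |\Je_{i,R}[u](\xi)|\le CR^{d+\beta},\qquad
  |\Je_i[u](\xi)-\Je_{i,R}[u](\xi)|\le\frac{Ce^{|\xi|}}{R}D_\eps[u].
$$
\end{lemma}

\begin{proof}
The first bound follows from $|\widehat u|\le C$. If $|\eta|>R$, then
$|\eta|/2\le|\xi-\eta|\le|\xi|+|\eta|$, so that
$\omega_\eps(\eta)\le4e^{|\xi|}\omega_\eps(\xi-\eta)$. For such $\eta$, the
modulus of the integrand is therefore at most
$$
  \frac{C}{R}\omega_\eps(\eta)|\widehat u(\xi-\eta)||\widehat u(\eta)|
  \le\frac{Ce^{|\xi|}}{R}\big(\omega_\eps(\xi-\eta)|\widehat u(\xi-\eta)|^2
  +\omega_\eps(\eta)|\widehat u(\eta)|^2\big).
$$
Integration in $\eta$ gives the second bound.
\end{proof}

We turn to the entropy. The minimum of $z\log z+cz$ over $z\ge0$ is $-e^{-c-1}$.
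Hence, for $v\in L^1_+$ and $\delta>0$,
\begin{equation}\label{2.low}
  v\log v\ge-\delta|x|^mv-e^{-\delta|x|^m}.
\end{equation}
In particular, the negative part of $v\log v$ is integrable if $M[v]<\infty$.

If $B\in C^1(\R^d;\R^d)$ and $\|\na B\|_\infty\le1/2$, then $\Phi=\id+B$ is a
diffeomorphism of $\R^d$ with $\det\na\Phi>0$. The push-forward of $v\in L^1_+$ is
$\Phi_\#v=(v/\det\na\Phi)\circ\Phi^{-1}$. It satisfies
$\int\phi\,\Phi_\#v\,dx=\int(\phi\circ\Phi)v\,dx$ for bounded continuous $\phi$.

\begin{lemma}[Transport step]\label{lem.trans}
Let $B$ be as above with $\na B$ symmetric, and let $v\in L^1_+$ with
$v\log v\in L^1(\R^d)$. Then $w=(\id+B)_\#v$ satisfies $w\log w\in L^1(\R^d)$ and
$$
  h[w]\le h[v]-\int v\diver B\,dx+d\|\na B\|_\infty^2\|v\|_1.
$$
\end{lemma}

\begin{proof}
Since $\log\det(I+\na B)$ is bounded, a change of variables shows that $w\log w$
is integrable and $h[w]=h[v]-\int v\log\det(I+\na B)dx$. Now apply
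$\log(1+z)\ge z-z^2$, valid for $|z|\le1/2$, to the eigenvalues of $\na B$.
\end{proof}

\begin{lemma}[Diffusion step]\label{lem.diff}
Let $v\in L^1_+$ with $v\log v\in L^1(\R^d)$, let $r>0$, and assume that
$w=P_r*v$ satisfies $M[w]<\infty$. Then $w\log w\in L^1(\R^d)$ and
$$
  h[w]\le h[v]-2rE_{2r}[v].
$$
\end{lemma}

\begin{proof}
The inequality $\log z\le z-1$ with $z=\sqrt{c/a}$ gives
$a\log a-a\log c\ge2a-2\sqrt{ac}$ for $a,c>0$, and this remains true for $a=0$.
We take $a=v(x-y)$, $c=w(x)$ and integrate against $P_r(y)dy$ to obtain
$$
  P_r*(v\log v)-w\log w\ge2w-2\sqrt w\,(P_r*\sqrt v)\ge w-(P_r*\sqrt v)^2
  \quad\mbox{a.e.}
$$
(Where $w=0$, all terms vanish.) So $w\log w$ has an integrable majorant, and it
is integrable by \eqref{2.low}. Integrating in $x$ and using Plancherel's theorem,
we find that
\[
  h[v]-h[w]\ge\|\sqrt v\|_2^2-\|P_r*\sqrt v\|_2^2=2rE_{2r}[v].\qedhere
\]
\end{proof}

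%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Approximate scheme}\label{sec.approx}

\subsection{Definition and consistency}

Let $0<\eps\le1$ and $\tau=\eps^{2d+5}$. By \eqref{2.b},
\begin{equation}\label{3.cfl}
  \tau\big(1+\|\be_i[u]\|_\infty^2+\|\na\be_i[u]\|_\infty^2\big)\le C\eps
  \quad\mbox{for all }u\in X.
\end{equation}
From now on, $\eps$ is so small that $2\tau\|\na\be_i[u]\|_\infty\le1/2$ for all
$u\in X$. Then \eqref{1.scheme}, with $b_i^k:=\be_i[u^k]$ and the initial datum
$u^0$, defines $u^k\in X$ for every $k\ge0$, because push-forward and convolution
preserve sign and mass. We set
$$
  \ue(t)=u^k\quad\mbox{and}\quad t_\eps=k\tau
  \qquad\mbox{for }k\tau\le t<(k+1)\tau,
$$
and denote the Fourier transform of $\ue(t)$ by $\hue(t,\xi)$.

\begin{lemma}[Consistency]\label{lem.cons}
For all $t\ge0$ and $\xi\in\R^d$,
\begin{align}\label{3.cons}
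  \bigg|\hue_i(t,\xi)-\widehat u_i^0(\xi)+\int_0^{t_\eps}\big(
  \sigma_i|\xi|^{2\alpha}\hue_i(s,\xi)&+\ii\xi\cdot\Je_i[\ue(s)](\xi)\big)ds
  \bigg| \\
  &\le C\eps t(|\xi|^2+|\xi|^{4\alpha}). \nonumber
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform of \eqref{1.scheme} is
$$
  \widehat u_i^{k+1}(\xi)=\frac12\int e^{-\ii x\cdot\xi}
  \big(e^{-2\ii\tau\xi\cdot b_i^k(x)}+e^{-2\sigma_i\tau|\xi|^{2\alpha}}\big)
  u_i^k(x)dx.
$$
Since $|e^{-z}-1+z|\le|z|^2/2$ for $\operatorname{Re}z\ge0$, estimate
\eqref{3.cfl} yields
$$
  \big|\widehat u_i^{k+1}-\widehat u_i^k+\tau\big(\sigma_i|\xi|^{2\alpha}
  \widehat u_i^k+\ii\xi\cdot\Je_i[u^k]\big)\big|
  \le C\eps\tau(|\xi|^2+|\xi|^{4\alpha}).
$$
Summation over $k$ gives \eqref{3.cons}.
\end{proof}

\subsection{Moment and entropy inequalities}

\begin{lemma}[Moment inequality]\label{lem.mom}
For all $t\ge0$,
$$
  M[\ue_i(t)]\le C\bigg(1+t+\int_0^{t_\eps}D_\eps[\ue]ds\bigg)<\infty.
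$$
\end{lemma}

\begin{proof}
By rotation and scaling, $|x|^m=c\int(1-\cos(x\cdot\xi))|\xi|^{-d-m}d\xi$ with
$c=c(d,m)>0$. Tonelli's theorem gives
$M[v]=c\int(\|v\|_1-\operatorname{Re}\widehat v(\xi))|\xi|^{-d-m}d\xi$ for every
$v\in L^1_+$. As the mass is conserved,
$$
  M[\ue_i(t)]\le M[u_i^0]
  +c\int\frac{|\hue_i(t,\xi)-\widehat u_i^0(\xi)|}{|\xi|^{d+m}}d\xi.
$$
For $|\xi|>1$, the numerator is at most $C$. For $|\xi|\le1$, we use
\eqref{3.cons} and Lemma \ref{lem.flux} with $R=3$ to bound it by
$$
  C|\xi|^{\min\{1,2\alpha\}}\bigg(t+\int_0^{t_\eps}D_\eps[\ue]ds\bigg).
$$
The claim follows because $0<m<\min\{1,2\alpha\}$.
\end{proof}

\begin{lemma}[Discrete entropy inequality]\label{lem.ei}
For all $t\ge0$, the functions $\ue_i(t)\log\ue_i(t)$ are integrable, and
\begin{equation}\label{3.ei}
  H[\ue(t)]+\int_0^{t_\eps}\bigg(2\sum_{i=1}^n\pi_i\sigma_i
  E_{4\sigma_i\tau}[\ue_i]+\lambda D_\eps[\ue]\bigg)ds\le H[u^0]+C\eps t.
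\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u_i^k\log u_i^k$ is integrable, as it is for $k=0$. We apply Lemma
\ref{lem.trans} with $B=2\tau b_i^k$ and, if $\sigma_i>0$, Lemma \ref{lem.diff}
with $r=2\sigma_i\tau$. The latter is allowed since
$M[P_r*u_i^k]\le2M[u_i^{k+1}]<\infty$ by Lemma \ref{lem.mom}. The convexity of
$z\log z$ and \eqref{2.low} then show that $u_i^{k+1}\log u_i^{k+1}$ is
integrable and, in view of \eqref{3.cfl}, that
\begin{equation}\label{3.step}
  h[u_i^{k+1}]\le h[u_i^k]-\tau\int u_i^k\diver b_i^k\,dx
  -2\sigma_i\tau E_{4\sigma_i\tau}[u_i^k]+C\eps\tau.
\end{equation}
The Fourier transform of $\diver b_i^k$ is the integrable function
$\omega_\eps\sum_ja_{ij}\widehat u_j^k$. Hence, by Fubini's theorem and (H2),
$$
  \sum_{i=1}^n\pi_i\int u_i^k\diver b_i^k\,dx
  =\int\omega_\eps\sum_{i,j=1}^n\pi_ia_{ij}\overline{\widehat u_i^k}\,
  \widehat u_j^k\dbar\eta\ge\lambda D_\eps[u^k].
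$$
Multiplying \eqref{3.step} by $\pi_i$ and summing over $i$ and $k$ gives
\eqref{3.ei}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Limit in the scheme}\label{sec.limit}

\subsection{Uniform estimates}

The moment is bounded by the entropy production, and the entropy is bounded from
below by a small multiple of the moment. This closes the estimates.

\begin{lemma}[Uniform estimates]\label{lem.est}
For all $t\ge0$,
$$
  \|\ue_i(t)\log\ue_i(t)\|_1+M[\ue_i(t)]+\int_0^{t_\eps}D_\eps[\ue]ds\le C(1+t).
$$
\end{lemma}

\begin{proof}
Let $Y=\int_0^{t_\eps}D_\eps[\ue]ds$, which is finite. By \eqref{2.low},
$\|v\log v\|_1\le h[v]+2\delta M[v]+C(\delta)$. Therefore, Lemmas \ref{lem.mom}
and \ref{lem.ei} imply that
$$
  \sum_{i=1}^n\pi_i\|\ue_i(t)\log\ue_i(t)\|_1+\lambda Y
  \le H[u^0]+Ct+C\delta(1+t+Y)+C(\delta).
$$
We fix $\delta$ with $C\delta\le\lambda/2$ and absorb $Y$ on the left. The bound
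for the moment then follows from Lemma \ref{lem.mom}.
\end{proof}

\subsection{Limit $\eps\to0$}

{\em Step 1: Compactness.} By Lemma \ref{lem.est}, the family $(\ue(t))_\eps$ is
bounded in $L^1(\R^d)$, uniformly integrable, and tight for each $t$. By the
Dunford--Pettis theorem, it is relatively weakly sequentially compact in
$L^1(\R^d)$. We choose a diagonal sequence $\eps\to0$ along which $\ue(t)$
converges weakly for all rational $t\ge0$.

For $t,t'\in[0,T]$ and $R>2|\xi|$, Lemmas \ref{lem.flux}, \ref{lem.cons}, and
\ref{lem.est} give
$$
  \limsup_{\eps\to0}|\hue(t,\xi)-\hue(t',\xi)|
  \le C(\xi,T)\bigg((1+R^{d+\beta})|t-t'|+\frac1R\bigg).
$$
Taking first $R$ large and then $t'$ rational and close to $t$, we see that
$\hue(t,\xi)$ is a Cauchy sequence for every $(t,\xi)$. All weak cluster points of
$(\ue(t))$ thus have the same Fourier transform. Consequently, there is
$u(t)\in X$ such that
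\begin{equation}\label{4.conv}
  \ue(t)\rightharpoonup u(t)\ \mbox{ in }L^1(\R^d),\qquad
  \hue(t,\xi)\to\widehat u(t,\xi)\qquad\mbox{for all }t\ge0,\ \xi\in\R^d.
\end{equation}
The map $t\mapsto u(t)$ is weakly measurable with values in a separable space,
hence measurable.

{\em Step 2: Entropy inequality and regularity.} By Lemma \ref{lem.est} and Lemma
\ref{lem.lsc} in the Appendix, we have for every $t\ge0$ that
$M[u_i(t)]\le C(1+t)$, that $H[u(t)]$ is finite, and that
$$
  H[u(t)]\le\liminf_{\eps\to0}H[\ue(t)],\qquad
  E_0[u_i(t)]\le\liminf_{\eps\to0}E_{4\sigma_i\tau}[\ue_i(t)]
  \quad\mbox{if }\sigma_i>0.
$$
Moreover, $D_0[u(t)]\le\liminf_{\eps\to0}D_\eps[\ue(t)]$ by \eqref{4.conv} and
Fatou's lemma. Since $t_\eps\to t$, Fatou's lemma in time turns \eqref{3.ei} into
\eqref{1.ei}, for every $t>0$. The moment bound, \eqref{1.ei}, and \eqref{2.H}
show that $u$ belongs to the spaces of Definition \ref{def.weak} and that
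$b_i:=b_i^{(0)}[u]\in L^2(\R^d\times(0,T))$.

{\em Step 3: The equation.} Fix $t$ and $\xi$, and let $R>2|\xi|$. By
\eqref{4.conv} and bounded convergence on $(0,t)\times\{|\eta|\le R\}$,
$$
  \int_0^{t_\eps}\Je_{i,R}[\ue(s)](\xi)ds\to\int_0^tJ_{i,R}^{(0)}[u(s)](\xi)ds.
$$
By Lemma \ref{lem.flux}, Lemma \ref{lem.est}, and \eqref{1.ei}, dropping the index
$R$ changes either side by at most $C(\xi,t)/R$, uniformly in $\eps$. As $R$ is
arbitrary, the convergence holds for the full fluxes. The linear term in
\eqref{3.cons} converges by bounded convergence, and we arrive at
\begin{equation}\label{4.eq}
  \widehat u_i(t,\xi)-\widehat u_i^0(\xi)+\int_0^t\big(\sigma_i|\xi|^{2\alpha}
  \widehat u_i(s,\xi)+\ii\xi\cdot\widehat{u_ib_i}(s,\xi)\big)ds=0
\end{equation}
for all $t\ge0$ and $\xi\in\R^d$.

\subsection{Weak formulation}\label{sec.weak}

We finally put \eqref{4.eq} in the form required by Definition \ref{def.weak}.
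Let $Q_T=\R^d\times(0,T)$ and $\theta=(\beta+1)/d\in(0,1)$. H\"older's inequality
and the Sobolev embedding
$H^{(\beta+1)/2}(\R^d)\hookrightarrow L^{2/(1-\theta)}(\R^d)$
\cite[Theorem 6.5]{NPV12} give
$$
  \int_0^T\int u_i^{2+\theta}dxdt
  \le\|u_i^0\|_1^\theta\int_0^T\|u_i\|_{2/(1-\theta)}^2dt<\infty.
$$
Thus $u_i\in L^2(Q_T)\cap L^{2+\theta}(Q_T)$, and $u_ib_i\in L^q(Q_T)$ whenever
$1/2+1/(2+\theta)\le1/q\le1$. We fix such a $q\in(1,2)$ so close to one that
$p=q/(q-1)>d/(1-\alpha)$.

For a real Schwartz function $\phi$, we multiply \eqref{4.eq} by
$\overline{\widehat\phi(\xi)}$ and integrate in $\xi$. Since $u_i$ and $u_ib_i$
lie in $L^1(Q_T)$, Fubini's theorem yields
$$
  \int(u_i(t)-u_i^0)\phi\,dx=\int_0^t\langle F_i,\phi\rangle ds,\quad
  \langle F_i,\phi\rangle:=\int\big(u_ib_i\cdot\na\phi
  -\sigma_iu_i(-\Delta)^\alpha\phi\big)dx.
$$
By Lemma \ref{lem.frac}, for a.e.\ time, $F_i$ extends to an element of
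$W^{-1,q}(\R^d)=W^{1,p}(\R^d)'$ with
$$
  \|F_i\|_{W^{-1,q}(\R^d)}\le C\big(\|u_ib_i\|_q+\sigma_iE_0[u_i]^{1/2}\big)
  \in L^q(0,T).
$$
Furthermore, $u_i^0\in L^1(\R^d)\hookrightarrow W^{-1,q}(\R^d)$, as $p>d$. Hence
$u_i(t)=u_i^0+\int_0^tF_i\,ds$ in $W^{-1,q}(\R^d)$ for all $t\ge0$. In other
words, $\pa_tu_i=F_i$ in $L^q(0,T;W^{-1,q}(\R^d))$, which is \eqref{1.eq}, and
$u_i\in C^0([0,T];W^{-1,q}(\R^d))$ attains the datum \eqref{1.ic}. Theorem
\ref{thm.ex} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Auxiliary results}

\begin{lemma}[Lower semicontinuity]\label{lem.lsc}
Let $v_k\in L^1_+$ converge weakly in $L^1(\R^d)$ to $v$, let
$M[v_k]+\|v_k\log v_k\|_1\le K$, and let $0<r_k\to0$. Then $M[v]\le K$,
$v\log v\in L^1(\R^d)$, and
$$
  h[v]\le\liminf_{k\to\infty}h[v_k],\qquad
  E_0[v]\le\liminf_{k\to\infty}E_{r_k}[v_k].
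$$
\end{lemma}

\begin{proof}
For $\delta,r>0$, consider on $L^1_+$ the three functionals $M[v]$,
\begin{align*}
  G_\delta[v] &= \int\big(v\log v+\delta|x|^mv+e^{-\delta|x|^m}\big)dx, \\
  E_r[v] &= \frac{1}{2r}\iint P_r(x-y)\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2dxdy,
\end{align*}
where the formula for $E_r$ follows from Plancherel's theorem. Their integrands
are nonnegative (recall \eqref{2.low}), and they are continuous and convex in the
values of $v$. So the functionals are lower semicontinuous in $L^1(\R^d)$ by
Fatou's lemma and, being convex, weakly lower semicontinuous. This gives
$M[v]\le K$, the integrability of $v\log v$, and
$h[v]\le\liminf_kh[v_k]+\delta K$. Since $E_r\le E_{r_k}$ for $r_k\le r$, it also
gives $E_r[v]\le\liminf_kE_{r_k}[v_k]$. Now let $\delta\to0$ and $r\to0$.
\end{proof}

For the last lemma, we recall from \cite[Section 3]{NPV12} that, with a constant
$c_{d,\alpha}>0$,
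\begin{align*}
  (-\Delta)^\alpha\phi(x) &= c_{d,\alpha}\lim_{\delta\to0}\int_{\{|x-y|>\delta\}}
  \frac{\phi(x)-\phi(y)}{|x-y|^{d+2\alpha}}dy, \\
  \|(-\Delta)^{\alpha/2}f\|_2^2 &= \frac{c_{d,\alpha}}{2}\iint
  \frac{|f(x)-f(y)|^2}{|x-y|^{d+2\alpha}}dxdy
\end{align*}
for Schwartz functions $\phi$ and $f\in H^\alpha(\R^d)$. The limit is uniform in
$x$ by Taylor's formula.

\begin{lemma}[Fractional diffusion term]\label{lem.frac}
Let $v\in L^1_+$ with $E_0[v]<\infty$, and let $d/(1-\alpha)<p<\infty$. Then, for
all Schwartz functions $\phi$,
$$
  \bigg|\int v(-\Delta)^\alpha\phi\,dx\bigg|
  \le C(p)\|v\|_1^{1/2}E_0[v]^{1/2}\|\phi\|_{W^{1,p}(\R^d)}.
$$
\end{lemma}

\begin{proof}
We symmetrize the integral over $\{|x-y|>\delta\}$ and let $\delta\to0$. Then we
use $|v(x)-v(y)|^2\le2(v(x)+v(y))|\sqrt{v(x)}-\sqrt{v(y)}|^2$ and the
Cauchy--Schwarz inequality:
\begin{align*}
  \bigg|\int v(-\Delta)^\alpha\phi\,dx\bigg|
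  &\le C\iint\frac{|v(x)-v(y)||\phi(x)-\phi(y)|}{|x-y|^{d+2\alpha}}dxdy \\
  &\le CE_0[v]^{1/2}\bigg(\int v(x)\int
  \frac{|\phi(x)-\phi(y)|^2}{|x-y|^{d+2\alpha}}dydx\bigg)^{1/2}.
\end{align*}
By Morrey's inequality,
$|\phi(x)-\phi(y)|\le C(p)\|\phi\|_{W^{1,p}(\R^d)}\min\{1,|x-y|^{1-d/p}\}$. Since
$1-d/p>\alpha$, the inner integral is at most $C(p)\|\phi\|_{W^{1,p}(\R^d)}^2$.
\end{proof}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
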